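\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral Equivalence for Planar Graphs]{A Short Proof of Spectral Equivalence and Discrete Trace Theorems for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of a spring embedding of a planar graph is a quadratic form in the positions of the boundary vertices, given by a Schur complement of the graph Laplacian. Urschel and Zikatanov showed that, for graphs which resemble a cylindrical grid near the boundary, this matrix is spectrally equivalent to the square root of the Laplacian of the boundary cycle. Their proof passes through a sequence of discrete trace theorems. We give a short and direct proof, under the same hypotheses and with smaller constants. It compares the graph with the cylinder over its own boundary, where a single explicit extension yields both the upper and the lower bound. Trace theorems then follow as consequences.
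\end{abstract}

\maketitle

\section{Introduction}

One of the oldest ways to draw a graph is to regard its edges as springs. Tutte \cite{Tutte} proved that if one face of a three-connected planar graph is pinned to a convex polygon, then the equilibrium position of the remaining vertices is a drawing without crossings. The energy of this drawing, the sum of its squared edge lengths, depends on the polygon through the Schur complement $S_\Gamma$ of the graph Laplacian onto the pinned face $\Gamma$. A good choice of polygon therefore requires an understanding of this dense matrix.

Urschel and Zikatanov \cite[Theorem 3.8]{UZ} proved that, for a large class of graphs, $S_\Gamma$ is spectrally equivalent to $L_\Gamma^{1/2}$, where $L_\Gamma$ is the Laplacian of the boundary cycle. (The subject is also treated in the thesis \cite{U}. All our comparisons and theorem numbers refer to the arXiv version of \cite{UZ}.) Their argument is organized around a discrete $H^{1/2}$ semi-norm, a double sum over pairs of boundary vertices, and has three stages. A trace bound and an extension bound are proved separately on a cylindrical grid, each using Hardy's inequality. The energy and the double sum are then transferred to general graphs through two auxiliary refined grids. Finally, the double sum is compared with $L_\Gamma^{1/2}$ by a quadrature estimate.

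Here we prove the equivalence without the double sum, Hardy's inequality, or any information about the entries of $L_\Gamma^{1/2}$. Two observations make this possible. First, we compare the graph with the cylinder over $\Gamma$ itself. The boundary values then never change, so only energies need to be compared, and one local estimate does this in both directions. Second, on a cylinder, the existence of one extension of low energy implies the lower bound for all extensions, by a telescoping sum and Cauchy--Schwarz.

Section 2 describes the class of graphs and records one consequence of planarity. Section 3 proves the equivalence, first for cylinders and then in general, and the proof is complete at the end of Subsection 3.2. The rest of the paper contains consequences. Subsection 3.3 recovers the trace theorem for distances measured along the boundary, and Section 4 returns to spring embeddings. The appendix treats distances measured in the whole graph, where one constant in \cite{UZ} needs a correction.

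\section{The Schur Complement and Aggregations}

In this section, we fix notation and state the hypotheses of the theorem.

\subsection{Definitions and Notation}
For a graph $F$ with Laplacian $L_F$ and a real function $u$ on its vertices, the energy of $u$ is
$$|u|_F^2=\langle L_Fu,u\rangle=\sum_{\{p,q\}\in E(F)}(u(p)-u(q))^2.$$
We write $F[B]$ for an induced subgraph, $d_F$ for distance in $F$, and $\|\cdot\|$ for the Euclidean norm. Cauchy--Schwarz along a shortest path gives
\begin{equation}\label{eq:path}
(u(p)-u(q))^2\le d_F(p,q)\,|u|_F^2.
\end{equation}

Let $\mathcal G_n$ consist of the pairs $(G,\Gamma)$ in which $G$ is a simple three-connected planar graph on $n>4$ vertices and $\Gamma$ is the vertex set of a face. That face is bounded by the cycle $G[\Gamma]$, whose length and Laplacian we denote by $n_\Gamma$ and $L_\Gamma$. Split $L_G$ into blocks indexed by the interior vertices $o$ and by $\Gamma$. The Schur complement is $S_\Gamma=L_{\Gamma\Gamma}-L_{\Gamma o}L_{oo}^{-1}L_{o\Gamma}$. Since $L_{oo}$ is positive definite, completing the square in the interior variables gives
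\begin{equation}\label{eq:schur}
\langle S_\Gamma\varphi,\varphi\rangle=\min_{u|_\Gamma=\varphi}|u|_G^2.
\end{equation}

\subsection{Aggregations}
Let $G_{k,\ell}=C_k\,\square\,P_\ell$ be the Cartesian product of a cycle and a path. Its vertices are the pairs $(i,j)$, with $i$ taken modulo $k$ and $1\le j\le\ell$. Adding all the diagonals $\{(i,j),(i\pm1,j+1)\}$ produces the graph $G^*_{k,\ell}$. As in \cite{UZ}, where the extension operator divides by $\ell-1$, it is understood that $\ell\ge2$.\footnote{No uniform equivalence holds for $\ell=1$. Every pair with $n_\Gamma=5$ would qualify with $M=1$ and $c=3$, although two boundary vertices may have arbitrarily many common neighbors, which makes $S_\Gamma$ arbitrarily large.} The following is \cite[Definition 3.5]{UZ}, with the identification of $a_{i,j}$ and $(i,j)$ used there made explicit.

\begin{definition}\label{def:agg}
A graph $H$ with $G_{k,\ell}\subset H\subset G^*_{k,\ell}$ is an $M$-aggregation of $(G,\Gamma)\in\mathcal G_n$ if $V(G)$ can be partitioned into cells $a_{i,j}$, $(i,j)\in V(H)$, and a possibly empty set $a_*$, so that
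\begin{enumerate}
\item each cell induces a connected graph on at most $M$ vertices,
\item the sets $\Gamma_i:=\Gamma\cap a_{i,1}$ are non-empty and cover $\Gamma$,
\item every neighbor of $a_*$ lies in $a_*\cup\bigcup_i a_{i,\ell}$,
\item two distinct cells are joined by an edge of $G$ exactly when their indices are adjacent in $H$.
\end{enumerate}
\end{definition}

The definition does not say in which order the boundary visits the cells. This is determined by planarity.

\begin{lemma}\label{lm:arcs}
The sets $\Gamma_1,\dots,\Gamma_k$ are arcs of the cycle $G[\Gamma]$, and occur along it in this cyclic order.
\end{lemma}

\begin{proof}
If $\Gamma_i$ is not an arc, there are vertices $p,x,q,y$ in cyclic order on $\Gamma$ with $p,q\in\Gamma_i$ and $x,y\notin\Gamma_i$. There is a path from $p$ to $q$ inside $a_{i,1}$. Since $G_{k,\ell}$ stays connected when $(i,1)$ is deleted, there is also a path from $x$ to $y$ inside the union of the other cells. These paths are disjoint and their ends alternate around a face, contradicting the Jordan curve theorem. So each $\Gamma_i$ is an arc. By (4), the two arcs next to it can only be $\Gamma_{i-1}$ and $\Gamma_{i+1}$.
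\end{proof}

\section{Spectral Equivalence for Planar Graphs}

The classical trace theorem says that the least $H^1$ norm of a function with given boundary values is comparable to the $H^{1/2}$ norm of those values. The latter norm can be described by a double integral, as in Gagliardo's work \cite{Gag}, or by a fractional power of the boundary Laplacian, as in Lions and Magenes \cite[Chapter 1]{LM}. The proof in \cite{UZ} discretizes the first description, and ours uses the second.

The tools below have well-known antecedents. Extending each eigenvector to a depth inversely proportional to its frequency is the construction of \cite{LM}, and our telescoping sum is a discrete form of the usual integration by parts in the normal direction. The square root of the one-dimensional Laplacian is a standard model for Schur complements of grids in domain decomposition; see Dryja \cite{Dryja}, Chan \cite{Chan}, and, for finite elements, Arioli and Loghin \cite{AL}. Comparing energies by copying values between nearby vertices is standard in the theory of rough isometries \cite{Kanai}. Colbois, Girouard, and Raveendran \cite[Section 3]{CGR} use it to compare the Steklov eigenvalues of graphs, and maxima and minima over cells already appear in \cite{UZ}. No result from these works is assumed.

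\subsection{Spectral Equivalence for Cylinders}
Let $A=L_{C_m}^{1/2}$. Its eigenvalues are $2\sin(\pi t/m)$, $0\le t<m$, and its kernel consists of the constants. For $m\ge6$ its non-zero eigenvalues lie in $[6/m,2]$, because $\sin x\ge 3x/\pi$ on $[0,\pi/6]$. A function $U$ on $G_{m,\ell}$ is a list of rows $U_1,\dots,U_\ell\in\mathbb R^m$, with energy
\begin{equation}\label{eq:cyl}
|U|^2=\sum_{j=1}^{\ell}\|AU_j\|^2+\sum_{j=1}^{\ell-1}\|U_j-U_{j+1}\|^2.
\end{equation}

\begin{lemma}\label{lm:cyl}
Let $\ell\ge2$, $b\ge1$, $6\le m\le3b\ell$, and $\varphi\in\mathbb R^m$. On $G_{m,\ell}$,
\begin{enumerate}
\item[(a)] there is a $W$ with $W_1=\varphi$, $W_\ell$ constant, and $|W|^2\le(b+3)\langle A\varphi,\varphi\rangle$,
\item[(b)] every $U$ with $U_1=\varphi$ satisfies $\langle A\varphi,\varphi\rangle\le(b+3)|U|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi=\sum_\mu\varphi_\mu$, where $\mu$ runs over the distinct eigenvalues of $A$ and $A\varphi_\mu=\mu\varphi_\mu$. Set
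$$W_j=\sum_\mu f_j(\mu)\varphi_\mu,\qquad f_j(\mu)=\max\{0,\,1-(j-1)b\mu\}.$$
Then $W_1=\varphi$. For $\mu>0$ we have $(\ell-1)b\mu\ge3b\ell/m\ge1$, so $f_\ell(\mu)=0$, and hence $W_\ell$ is constant. For such $\mu$, the sequence $f_j=f_j(\mu)$ decreases from $1$ to $0$ in steps of size at most $b\mu$, and has at most $1+1/(b\mu)$ non-zero terms. Therefore
$$\mu^2\sum_{j=1}^\ell f_j^2+\sum_{j=1}^{\ell-1}(f_j-f_{j+1})^2\le\mu^2+\frac\mu b+b\mu\le(b+3)\mu.$$
For $\mu=0$ the left side vanishes. Multiplying by $\|\varphi_\mu\|^2$ and summing over $\mu$ proves (a).

For (b), we use $AW_\ell=0$ to telescope $\langle AU_j,W_j\rangle$:
$$\langle A\varphi,\varphi\rangle=\sum_{j=1}^{\ell-1}\Big(\langle AU_j,\,W_j-W_{j+1}\rangle+\langle U_j-U_{j+1},\,AW_{j+1}\rangle\Big)\le|U|\,|W|.$$
The inequality is Cauchy--Schwarz together with \eqref{eq:cyl}. Squaring and applying (a) gives (b).
\end{proof}

\subsection{Spectral Equivalence for General Graphs}
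Fix an $M$-aggregation of $(G,\Gamma)$, and let
$$Z=G[\Gamma]\,\square\,P_\ell$$
be the cylinder over the boundary. We give $Z$ the cells $\Gamma_i\times\{j\}$. In both $G$ and $Z$, the cells are connected and have at most $M$ vertices, and cells whose indices are adjacent in $G_{k,\ell}$ are joined by an edge. For $Z$, this follows from Lemma \ref{lm:arcs}.

In either graph, for $1\le j<\ell$, let the \emph{block} $B_{i,j}$ be the union of the four cells indexed by $\{i,i+1\}\times\{j,j+1\}$. For a function $w$ on that graph, define
$$\Omega(w)=\sum_{i=1}^k\sum_{j=1}^{\ell-1}\Big(\max_{B_{i,j}}w-\min_{B_{i,j}}w\Big)^2.$$

\begin{lemma}\label{lm:blocks}
Let $u$ be a function on $G$ and $U$ a function on $Z$. Then
\begin{enumerate}
\item[(a)] $\Omega(u)\le12M|u|_G^2$ and $\Omega(U)\le12M|U|_Z^2$,
\item[(b)] $|U|_Z^2\le3M\,\Omega(U)$,
\item[(c)] $|u|_G^2\le12M\,\Omega(u)$, provided that $u$ is constant on $a_*\cup\bigcup_i a_{i,\ell}$.
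\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any two vertices of a block lie in a connected union of at most three of its cells. By \eqref{eq:path}, the term of $\Omega$ belonging to a block is thus at most $3M$ times the energy inside that block. Each edge lies in at most four blocks.

(b) An edge inside a block contributes to the energy at most the term of $\Omega$ belonging to that block, so it suffices to count edges. Let $p^+$ be the successor of $p\in\Gamma$ in the order of Lemma \ref{lm:arcs}. For $p\in\Gamma_i$ and $j<\ell$, the block $B_{i,j}$ contains the three edges of the path
$$(p^+,j),\ (p,j),\ (p,j+1),\ (p^+,j+1).$$
These paths cover the edges of $Z$, and account for at most $3M$ edges per block.

(c) Edges meeting $a_*$ contribute nothing. Every other edge lies in a block, since $H\subset G^*_{k,\ell}$. A block induces a simple planar graph on at most $4M$ vertices, so it has at most $12M$ edges.
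\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $(G,\Gamma)\in\mathcal G_n$ have an $M$-aggregation $H$, where $G_{k,\ell}\subset H\subset G^*_{k,\ell}$, $4\ell<k<2c\ell$, and $c\in\mathbb N$. Put $K=12cM^2(2M+3)$. Then, for every $\varphi\in\mathbb R^{n_\Gamma}$,
$$\frac1K\,\langle L_\Gamma^{1/2}\varphi,\varphi\rangle\le\langle S_\Gamma\varphi,\varphi\rangle\le4K\,\langle L_\Gamma^{1/2}\varphi,\varphi\rangle.$$
\end{theorem}

\begin{proof}
The hypotheses give $c\ge3$ and $6\le k\le n_\Gamma\le Mk<2cM\ell$. So Lemma \ref{lm:cyl} applies to $Z$ with $A=L_\Gamma^{1/2}$ and $b=2cM/3$, and we have $36M^2(b+3)\le K$.

Let $u$ be any extension of $\varphi$ to $G$. Define $U$ on $Z$ by $U_1=\varphi$ and, on each cell $\Gamma_i\times\{j\}$ with $j\ge2$, by any one value that $u$ takes on $a_{i,j}$. Every value of $U$ on a cell is a value of $u$ on the corresponding cell, so $\Omega(U)\le\Omega(u)$. Lemmas \ref{lm:cyl}(b) and \ref{lm:blocks} give
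$$\langle A\varphi,\varphi\rangle\le(b+3)|U|_Z^2\le3M(b+3)\,\Omega(u)\le36M^2(b+3)|u|_G^2\le K|u|_G^2.$$

Conversely, let $W$ be given by Lemma \ref{lm:cyl}(a). Define $u$ on $G$ by $u|_\Gamma=\varphi$, on each $a_{i,j}\setminus\Gamma$ by any one value that $W$ takes on $\Gamma_i\times\{j\}$, and on $a_*$ by the constant value of $W_\ell$. Now $\Omega(u)\le\Omega(W)$, and $u$ is constant on $a_*\cup\bigcup_i a_{i,\ell}$. Hence
$$|u|_G^2\le12M\,\Omega(W)\le144M^2|W|_Z^2\le144M^2(b+3)\langle A\varphi,\varphi\rangle\le4K\langle A\varphi,\varphi\rangle.$$
Both bounds follow from \eqref{eq:schur}.
\end{proof}

Theorem \ref{thm:main} contains \cite[Theorem 3.8]{UZ} for all values of the parameters. The constants that appear there in place of $K$ and $4K$ are
\begin{align*}
36M^2(M+3)\max\{3c,4\pi^2\}\Big(\frac2{3\pi}+\frac{\sqrt2}{27}\Big)&>27cM^2(M+3)>K,\\
784M^4(3c+20)\Big(\frac1{2\pi}-\frac{\sqrt2}{12}\Big)^{-1}&>2352\,cM^4>4K.
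\end{align*}

\subsection{A Trace Theorem}
Let $\widetilde L$ be the Laplacian of the complete graph on the vertices of $C_m$ with weights $d_{C_m}(p,q)^{-2}$. To pass from $A=L_{C_m}^{1/2}$ to $\widetilde L$, we evaluate the entries of $A$ exactly. Closed forms for these entries are known; see, for instance, \cite{Sch}.

\begin{lemma}\label{lm:kernel}
For $m\ge3$ and $\varphi\in\mathbb R^m$,
$$\frac1\pi\langle\widetilde L\varphi,\varphi\rangle\le\langle A\varphi,\varphi\rangle\le\frac{3\pi}8\langle\widetilde L\varphi,\varphi\rangle.$$
\end{lemma}

\begin{proof}
As $A$ is symmetric and annihilates constants, $\langle A\varphi,\varphi\rangle=\sum_{p<q}(-A_{p,q})(\varphi(p)-\varphi(q))^2$. Let $\alpha=\pi/m$ and $d=d_{C_m}(p,q)\ge1$. For odd $r$, summing a geometric series gives $\sum_{t=0}^{m-1}\sin(rt\alpha)=\cot(r\alpha/2)$. Fourier inversion then yields
\begin{align*}
-A_{p,q}=-\frac2m\sum_{t=0}^{m-1}\sin(t\alpha)\cos(2dt\alpha)
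&=\frac{\cot((d-\frac12)\alpha)-\cot((d+\frac12)\alpha)}m\\
&=\frac{\sin\alpha}{m\,(\sin^2(d\alpha)-\sin^2(\alpha/2))}.
\end{align*}
Since $-\cot'x\ge x^{-2}$ on $(0,\pi)$, the cotangent expression is at least $1/(\pi(d^2-\frac14))\ge1/(\pi d^2)$. Since $\sin^2(d\alpha)\ge\sin^2\alpha\ge3\sin^2(\alpha/2)$ and $\sin(d\alpha)\ge2d/m$, the last expression is at most $3\pi/(8d^2)$.
\end{proof}

Taking $C_m=G[\Gamma]$, we recover \cite[Corollary 3.7]{UZ}, again with smaller constants.

\begin{corollary}\label{cor:trace}
Under the hypotheses of Theorem \ref{thm:main},
$$\frac1{\pi K}\langle\widetilde L\varphi,\varphi\rangle\le\min_{u|_\Gamma=\varphi}|u|_G^2\le5K\langle\widetilde L\varphi,\varphi\rangle.$$
\end{corollary}

\section{An Application to Spring Embeddings}

The new constants carry over to the approximation guarantee of \cite[Section 4.1]{UZ}. Let the rows of $X\in\mathbb R^{n_\Gamma\times2}$ be the positions of the boundary vertices, normalized by $X^TX=I$ and $X^T\mathbf 1=0$. By \eqref{eq:schur}, the resulting spring embedding has energy $\operatorname{Tr}(X^TS_\Gamma X)$. The columns of the normalized regular polygon $X_C$ are eigenvectors for the least non-zero eigenvalue of $L_\Gamma^{1/2}$. So, under the hypotheses of Theorem \ref{thm:main},
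$$\operatorname{Tr}(X_C^TS_\Gamma X_C)\le4K\operatorname{Tr}(X_C^TL_\Gamma^{1/2}X_C)\le4K\operatorname{Tr}(X^TL_\Gamma^{1/2}X)\le4K^2\operatorname{Tr}(X^TS_\Gamma X).$$
The regular polygon is therefore within a factor $4K^2$ of optimal, whatever the size of the graph.

\appendix

\section{The Trace Theorem for the Graph Distance}

This appendix is not used above. It concerns the semi-norm
$$|\varphi|_\Gamma^2=\sum_{p,q\in\Gamma,\ p<q}\frac{(\varphi(p)-\varphi(q))^2}{d_G(p,q)^2}$$
of \cite[Theorem 3.6]{UZ}, which is sensitive to shortcuts through $a_*$. Assume the hypotheses of Theorem \ref{thm:main}, and let $\rho\ge1$ be the least number such that $d_{C_k}(i,i')\le\rho\,d_G(p,q)$ for all $p\in\Gamma_i$ and $q\in\Gamma_{i'}$. A path from $p$ to $q$ has at least $d_{C_k}(i,i')$ edges if it avoids $a_*$, and at least $2\ell>k/c$ edges otherwise. Thus $\rho\le c/2$ always, and $\rho=1$ if deleting $a_*$ changes no distance between boundary vertices.

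\begin{theorem}\label{thm:dG}
For every $\varphi\in\mathbb R^{n_\Gamma}$,
$$\frac1{9\rho\sqrt{cM^3}}\,|\varphi|_\Gamma\le\min_{u|_\Gamma=\varphi}|u|_G\le\sqrt{5K}\,|\varphi|_\Gamma.$$
\end{theorem}

\begin{proof}
The upper bound follows from Corollary \ref{cor:trace} and $d_G\le d_{G[\Gamma]}$. For the lower bound, let $u$ extend $\varphi$, and define $U$ on $G_{k,\ell}$ by letting $U(i,j)$ be any value of $u$ on $a_{i,j}$. Apply \eqref{eq:path} to the pair of cells at the ends of each edge of $G_{k,\ell}$. A cell belongs to at most four such pairs, so $|U|^2\le8M|u|_G^2$. Let $\psi$ equal $U(i,1)$ on $\Gamma_i$. Lemmas \ref{lm:kernel} and \ref{lm:cyl}(b), with $m=k$ and $b=2c/3$, give
$$|\psi|_\Gamma^2\le\rho^2M^2\langle\widetilde LU_1,U_1\rangle\le8\pi\Big(\frac{2c}3+3\Big)\rho^2M^3|u|_G^2\le42c\rho^2M^3|u|_G^2.$$
Applying \eqref{eq:path} in each $a_{i,1}$ gives $\|\varphi-\psi\|^2\le M^2|u|_G^2$. Moreover, for each $p\in\Gamma$,
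$$\sum_{q\in\Gamma\setminus\{p\}}d_G(p,q)^{-2}\le M+2M\rho^2\sum_{h\ge1}h^{-2}\le\frac92M\rho^2.$$
Using $(x-y)^2\le2x^2+2y^2$, we obtain $|\varphi-\psi|_\Gamma^2\le9M\rho^2\|\varphi-\psi\|^2\le3c\rho^2M^3|u|_G^2$. The triangle inequality and $\sqrt{42}+\sqrt3<9$ finish the proof.
\end{proof}

The upper bound always improves on that of \cite[Theorem 3.6]{UZ}. When $\rho=1$, so does the lower bound, for which the constant stated there is $6M\sqrt{M+3}\max\{\sqrt{3c},2\pi\}$. When shortcuts are present, that constant is not valid in general, as the following example shows.

Let $c\ge5$, $\ell=c$, and $k=c^2$. Add to $G_{k,\ell}$ a cycle $a_*=\{z_1,\dots,z_c\}$, and join $z_s$ to $(sc,\ell)$ for each $s$. The resulting graph is planar and three-connected, and satisfies our hypotheses with $M=1$. Any two boundary vertices are at distance at most $4c$, so $\varphi(i)=\cos(2\pi i/k)$ satisfies
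$$|\varphi|_\Gamma^2\ge\frac{k\|\varphi\|^2}{16c^2}=\frac{c^2}{32}.$$
The extension $u(i,j)=\varphi(i)$, $u(z_s)=\varphi(sc)$ has energy
$$|u|_G^2=2\ell k\sin^2(\pi/k)+2c\sin^2(\pi/c)\le4\pi^2/c.$$
Hence $|\varphi|_\Gamma/|u|_G\ge c^{3/2}/36$, which exceeds the stated constant $12\sqrt{3c}$ for $c\ge1000$. The order $c^{3/2}$ given by Theorem \ref{thm:dG} and $\rho\le c/2$ is therefore best possible.

\end{document}
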